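# The Weil–Petersson metric on the main cardioid: Ivrii's two conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact formula for McMullen's Weil–Petersson metric on the space of quadratic Blaschke products. We use it to prove Ivrii's conjecture that the metric is comparable to a modular-invariant model, so that its completion adds exactly the parabolic points of the main cardioid. We also compute the asymptotic constant at every cusp, which disproves a second conjecture of Ivrii. In every degree we prove that the form is positive definite, as conjectured by He, Lee and Park. In degree at least three we find paths of finite length that end at geometrically infinite polynomials.

## 1. Introduction

Let $\mathcal B_d$ be the space of Blaschke products of degree $d\ge2$ fixing $0$, modulo conjugation by rotations. Such a product $F$ induces an expanding map $f$ of $\mathbb R/\mathbb Z$, defined by $F(e^{2\pi ix})=e^{2\pi if(x)}$, and $f'>1$.

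Let $f_s$ be a smooth path with $f_0=f$. There are conjugacies $h_s$, depending smoothly on $s$, with $h_0=\mathrm{id}$ and $h_s\circ f=f_s\circ h_s$. Put $\Phi_s=-\log f_s'\circ h_s$, and let a dot denote $d/ds$ at $s=0$. McMullen's Weil–Petersson (or pressure) form [Mc] is

$$
\|\dot f\|_P^2=\frac1\chi\lim_{n\to\infty}\frac1n\int_0^1\Big(\sum_{j<n}\dot\Phi\circ f^j\Big)^2dx,
\qquad \chi=\int_0^1\log f'\,dx .
$$

The Weil–Petersson norms in [Mc, I, HLP2] are constant multiples of $\|\cdot\|_P$.

The multiplier $a=F'(0)$ identifies $\mathcal B_2$ with the unit disc $\mathbb D$, and hence with the main cardioid of the Mandelbrot set. Write

$$a=e^{2\pi i\tau},\qquad \tau=\theta+it\in\mathbb H .$$

The form is Hermitian [I, §1.4], so the metric is $\omega(\tau)|d\tau|$ with $\omega=\|\partial_\theta\|_P$.

Ivrii's model metric $\rho_{1/4}$ is the $\mathrm{SL}_2(\mathbb Z)$-invariant metric that equals $t^{-5/4}|d\tau|$ on $\{t\ge1\}$ and equals $|d\tau|/t$ outside the images of this horoball. Let $\ell(\tau)$ be the length of a shortest nonzero vector of $\mathbb Z+\tau\mathbb Z$. The largest imaginary part in the orbit of $\tau$ is $t/\ell^2\ge\sqrt3/2$. Therefore

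$$
\rho_{1/4}(\tau)=\min\{t^{-1},\ \ell^{1/2}t^{-5/4}\}\asymp \ell^{1/2}t^{-5/4}.
$$

### Previous results

Ivrii [I, §1.3] proved the following in the region $t<1$.

* $\omega\le C\rho_{1/4}$ everywhere.
* $\omega\ge C^{-1}\rho_{1/4}$ on the horoballs of diameter $c/q^2$ at the rationals $p/q$, for some small $c>0$.
* As $\tau\to p/q$ vertically, $\omega/\rho_{1/4}$ tends to a positive constant $C_q$ independent of $p$.

His main conjecture is that $\omega\asymp\rho_{1/4}$ on all of $\{t<1\}$, so that the cusps make up the whole metric boundary. This is the analogue of Wolpert's theorem for the punctured torus. His second conjecture is that $C_q$ does not depend on $q$. For $d\ge3$, he asked whether the points added by the completion are precisely the geometrically finite parameters on the boundary of the main hyperbolic component of polynomials.

He, Lee and Park conjectured in [HLP1] that $\|\cdot\|_P$ is a norm in every degree. In [HLP2] they proved this for $d=2$, and for $d=3$ outside an exceptional locus. For general $d$ they proved it for vectors transverse to the level sets of $F'(0)$, and for almost every vector tangent to them.

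### New results

**Theorem A.** *There is a constant $C$ such that $C^{-1}\rho_{1/4}\le\omega\le C\rho_{1/4}$ on $\{t<1\}$. Consequently, the completion of $\mathcal B_2\cong\mathbb D$ adds exactly one point for each root of unity, with the horoball topology.*

The upper bound is Ivrii's. The global lower bound, and with it the identification of the completion, is new.

**Theorem B.** *For every reduced fraction $p/q$,*

$$
C_q^2=\lim_{t\to0}\frac{\omega(p/q+it)^2}{\rho_{1/4}(p/q+it)^2}
=\frac{2\sqrt\pi}{45}\Big(1+8\log2-\frac{10(1-\log2)}{q^2}\Big).
$$

*In particular $C_q$ is strictly increasing in $q$, and the second conjecture is false.*

**Theorem C.** *For every $d\ge2$, $\|\dot f\|_P=0$ only if $\dot f$ is tangent to the conjugacy class of $f$. Thus the form is positive definite everywhere.*

The Bers embedding sends $F\in\mathcal B_d$ to the polynomial whose restriction to its bounded Fatou component is conformally conjugate to $F$. It identifies $\mathcal B_d$ with the main hyperbolic component; see [I, HLP2].

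**Theorem D.** *Let $d\ge3$ and $|\zeta|=1$. The path*

$$
F_{r,\zeta}(z)=z^{d-1}\,\frac{r-\bar\zeta z}{1-r\bar\zeta z},\qquad 0<r<1,
$$

*has finite length. As $r\to1$, its Bers image converges to a boundary point of the main hyperbolic component. For all but countably many $\zeta$, this polynomial is not geometrically finite.*

So the boundary parameters reached in finite length are not only the geometrically finite ones. In this sense Ivrii's question has a negative answer. We do not determine the full completion for $d\ge3$.

### Method

Our method has some resemblance to the approach of Bianchi and He [BH] to the pressure form of Misiurewicz families. They use the conjugacies to carry all the geometric potentials to one system, where they form a single smooth family of transfer operators. Following Makarov and Smirnov [MS], they then treat the passage of a critical neighbourhood along a periodic orbit as one climb up a tower, with estimates uniform in the parameter.

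In our setting the critical point approaches the Julia set as $|a|\to1$. The orbit being followed is the neutral cycle of a rational rotation, and its period is unbounded. Differentiating the transported operators reduces the metric to the second moment of a positive function $S$, which is loosely analogous to the height of a tower (§§2–3). We estimate $S$ uniformly in the period (§4) and find its exact asymptotics (§5). No theorem of [BH] is needed.

Throughout, $\|x\|$ is the distance from $x$ to $\mathbb Z$.

## 2. The pressure norm as an $L^2$ norm

Put $V=\dot h$, a continuous function. Differentiating the conjugacy equation and the definition of $\Phi_s$ gives

$$
V\circ f=\dot f+f'V,\qquad -\dot\Phi=\frac{\dot f'+f''V}{f'} .
\tag{1}
$$

Since $\min f'>1$, the first equation has only one bounded solution.

**Lemma 1.** $\displaystyle\|\dot f\|_P^2=\frac1\chi\int_0^1\dot\Phi^2\,dx$.

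*Proof.* Since $F_s(0)=0$, the mean value property shows that $f_s$ preserves Lebesgue measure. That is, $\sum_{f_s(y)=x}1/f_s'(y)=1$ for all $x$. Transporting this identity by $h_s$ gives

$$\sum_{f(y)=x}e^{\Phi_s(y)}=1 .$$

Differentiating, we get $\sum_{f(y)=x}\dot\Phi(y)/f'(y)=0$. Hence $\int\dot\Phi\cdot(g\circ f)\,dx=0$ for all $g\in L^2$. The functions $\dot\Phi\circ f^j$ are therefore pairwise orthogonal, and they have equal norms. ∎

This is an instance of a known fact about normalised potentials; see [GKLM].

*Proof of Theorem C.* Suppose $\|\dot f\|_P=0$. By Lemma 1 and (1), $\dot f'+f''V\equiv0$. It suffices to show that $V$ is constant, since then $\dot f=V(1-f')$ is the derivative of the path $f(x-sV)+sV$.

If $f''\equiv0$, then $f'\equiv d$ and $\dot f$ is constant. So $V=\dot f/(1-d)$ is constant.

Otherwise $F$ is not a monomial, and $V=-\dot f'/f''$ is a rational function of $z=e^{2\pi ix}$. It has no poles on the circle, since it is continuous there. The rational function $v=2\pi izV$ satisfies

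$$v\circ F=\dot F+F'v$$

on the circle, by (1), and hence everywhere.

Let $E$ be the finite set of poles of $v$ in $\mathbb D$. Since $\dot F$ and $F'$ are holomorphic in $\mathbb D$, we have $F^{-1}(E)\subset E$. By the Schwarz lemma, every nonzero point of $\mathbb D$ has an infinite backward orbit. So does $0$, because $F$ has another zero. Thus $E$ is empty.

Now $\dot F(0)=0$ gives $v(0)=F'(0)v(0)$, so $v(0)=0$. Therefore $V$ is holomorphic on $\overline{\mathbb D}$ and real on the circle, and so it is constant. ∎

## 3. An exact formula in degree two

For $0<r<1$, put

$$
b_r(z)=\frac{r-z}{1-rz},\qquad k=\frac{1-r}{1+r},\qquad \varepsilon=\sqrt{1-r^2}.
$$

Then $b_r(e^{2\pi ix})=e^{2\pi i\beta(x)}$, where

$$
\beta(x)=-\frac1\pi\arctan(k\cot\pi x),\qquad
\beta'(x)=\frac{k}{\sin^2\pi x+k^2\cos^2\pi x}.
\tag{2}
$$

The function $\beta$ is odd and $1$-periodic. Its jumps at the integers disappear modulo $1$.

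Take $r=|a|=e^{-2\pi t}$. The product $z(z+a)/(1+\bar az)$ is conjugate by a rotation to $e^{2\pi i\theta}z\,b_r(z)$. So we may work with

$$f(x)=x+\theta+\beta(x).$$

For $t\le1$ we have $k\asymp\varepsilon^2\asymp t$. Define

$$
S(x)=\sum_{n\ge0}\frac1{(f^n)'(x)},\qquad\text{so that}\qquad S=1+\frac{S\circ f}{f'} .
$$

**Proposition 2.** *For every $\tau\in\mathbb H$,*

$$
\omega(\tau)^2=\frac{\pi^2r^2\varepsilon^2}{\log(1+\varepsilon)}
\int_0^1\frac{\cos^2\pi x}{(\varepsilon^2+r^2\sin^2\pi x)^2}\,S(x+\theta)^2\,dx .
\tag{3}
$$

*Proof.* With $z=e^{2\pi ix}$ and $c=r/(1+\varepsilon)$,

$$
f'(x)=1+\frac{1-r^2}{|1-rz|^2}=(1+\varepsilon)\frac{|1-cz|^2}{|1-rz|^2}.
$$

Hence $\chi=\log(1+\varepsilon)$.

In the direction $\partial_\theta$ we have $\dot f=1$. By (1),

$$V=1-S=-\frac{S\circ f}{f'},\qquad \dot\Phi=\frac{f''}{f'^2}\,S\circ f .$$

The equation $z\,b_r(z)=w$ reads $z^2-r(1+w)z+w=0$. It follows that the two preimages of $x+\theta$ under $f$ are

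$$g_\pm(x)=\frac x2\pm\frac1{2\pi}\arccos(r\cos\pi x).$$

Put $\kappa(x)=\arctan(r\varepsilon^{-1}\sin\pi x)$. Then $g_\pm'=(1\pm\sin\kappa)/2$ and $(f''/f'^2)\circ g_\pm=-g_\pm''/g_\pm'$. Changing variables gives

$$
\int_0^1\dot\Phi^2dx=\int_0^1\sum_\pm\frac{(g_\pm'')^2}{g_\pm'}\,S(x+\theta)^2dx
=\int_0^1\kappa'(x)^2S(x+\theta)^2dx .
$$

Finally, $\kappa'=\pi r\varepsilon\cos\pi x/(\varepsilon^2+r^2\sin^2\pi x)$, and Lemma 1 gives (3). ∎

## 4. Proof of Theorem A

All constants in this section are absolute. Since $f'>1$,

$$
S(x)\ge\frac{N+1}{(f^N)'(x)}\qquad\text{for all }N\ge0 .
\tag{4}
$$

So we look for long orbits that start near $\theta$ and have bounded derivative.

### 4.1. One turn around a rational cycle

Let $p/q$ be reduced, with $s:=q\theta-p\ge0$. Put

$$\sigma=qs,\qquad\lambda=kq^2,\qquad B(v)=q\beta(v/q).$$

Let $\langle v\rangle$ be the distance from $v$ to $q\mathbb Z$. The function $B$ is odd and $q$-periodic, and (2) gives

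$$
|B(v)|\le\frac{\lambda}{\langle v\rangle},\qquad 0<B'(v)\le\frac{\lambda}{\langle v\rangle^2}.
\tag{5}
$$

An orbit $x_{n+1}=f(x_n)$, $n\ge1$, can be written as $x_n=(np+u_n)/q$, where

$$
u_{n+1}=u_n+s+B(np+u_n),\qquad f'(x_n)=1+B'(np+u_n).
$$

Summing the first bound in (5) over a turn would lose a factor $\log q$. The next lemma avoids this loss by using the oddness of $B$.

**Lemma 3.** *There are $\lambda_0,C_0>0$ with the following property. If $\lambda\le\lambda_0$, $1\le l\le q$ and $|u_1|+(l-1)s\le\frac14$, then*

$$\log(f^{l-1})'(x_1)\le C_0\lambda .$$

*If moreover $l=q$, then $|u_q-u_1-(q-1)s|\le C_0\lambda$.*

*Proof.* For $1\le n<q$, let $j_n=\langle np\rangle$. These are positive integers, and each value occurs at most twice. We prove by induction on $m\le l$ that

$$
|u_n|\le\tfrac12\sqrt{j_n}\qquad\text{for }1\le n<m .
\tag{6}
$$

This is vacuous for $m=1$. Assume it for some $m\le l$. For $n<m$, the segment from $np$ to $np+u_n$ stays at distance at least $j_n/2$ from $q\mathbb Z$. So (5) gives

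$$
\sum_{n<m}B'(np+u_n)\le4\lambda\sum_{n<m}j_n^{-2}\lesssim\lambda
\tag{7}
$$

and

$$
\sum_{n<m}|B(np+u_n)-B(np)|\le2\lambda\sum_{n<m}j_n^{-3/2}\lesssim\lambda .
$$

Consequently

$$
u_m=u_1+(m-1)s+E_m+O(\lambda),\qquad E_m=\sum_{n=1}^{m-1}B(np).
\tag{8}
$$

Suppose $m<l$, and choose $j\equiv mp\pmod q$ with $|j|=j_m$. Pairing $n$ with $m-n$ and using oddness, we get

$$2E_m=\sum_{n=1}^{m-1}\big(B(np)-B(np-j)\big).$$

If $j_n>2j_m$, the $n$-th term has modulus at most $4\lambda j_m/j_n^2$. These terms contribute $O(\lambda)$ in total.

If $j_n\le2j_m$, then $j_{m-n}\le3j_m$, and the $n$-th term has modulus at most $\lambda/j_n+\lambda/j_{m-n}$. These terms contribute at most $4\lambda\sum_{i\le3j_m}1/i\lesssim\lambda\sqrt{j_m}$.

By (8), $|u_m|\le\frac14+C\lambda\sqrt{j_m}$. This is at most $\frac12\sqrt{j_m}$ if $\lambda_0$ is small, which completes the induction.

The first assertion is now (7) with $m=l$. The second is (8) with $m=q$, because $E_q=0$ by oddness. ∎

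**Corollary 4.** *After decreasing $\lambda_0$, there is $C_1\ge1$ with the following property. Let $\lambda\le\lambda_0$, $\sigma\le\frac18$ and $\sqrt\lambda\le w\le\frac18$, and put $x_1=(p+w)/q$. Then $f^q(x_1)\equiv(p+G(w))/q\pmod1$, where*

$$
|G(w)-w-\sigma|\le\frac{C_1\lambda}{w},\qquad \log(f^q)'(x_1)\le\frac{C_1\lambda}{w^2}.
$$

*Proof.* Apply Lemma 3 with $l=q$ and $u_1=w$. For small $\lambda_0$ it gives $w/2\le u_q\le\frac12$. Then apply (5) to the last step, $G(w)=u_{q+1}=u_q+s+B(u_q)$. ∎

### 4.2. A lower bound for $S$

Put $A=128C_1$. Fix $0<\eta\le\frac1{128}$ with $\eta^2\le\lambda_0$ and $A\eta^2\le\frac1{32}$. Suppose that $t$ is so small that $Q:=\eta/\sqrt k\ge16$.

By Dirichlet's theorem there is a reduced fraction $p/q$ with $q\le Q$ and $|q\theta-p|\le1/Q$. The symmetry $(x,\theta)\mapsto(-x,-\theta)$ preserves both (3) and $\ell$, so we may assume $s=q\theta-p\ge0$. Then

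$$
\lambda\le\eta^2,\qquad s\le\tfrac1{16},\qquad\sigma\le\sqrt\lambda/\eta\le1 .
$$

In particular $\sigma+\lambda\lesssim\sqrt\lambda$, which we write as

$$
\sqrt\lambda\lesssim\frac{\lambda}{\sigma+\lambda}.
\tag{9}
$$

**Lemma 5.** *There is $Y$ with $\sqrt\lambda\le Y\le\frac1{64}$ and $Y\lesssim\lambda/(\sigma+\lambda)$ such that*

$$
S(x+\theta)\gtrsim\frac q{\sigma+\lambda}\qquad\text{for all }x\in[Y/q,\,2Y/q].
$$

*Proof.* We have $x+\theta=(p+w_0)/q$, where $w_0=qx+s\in[Y,2Y+s]$. There are three cases. In each, the bounds on $Y$ follow from its definition and (9).

*Case 1: $\sigma>\frac1{32}$.* Take $Y=\sqrt\lambda$ and $l=\lceil q/8\rceil$. Then $w_0\le\frac18$ and $(l-1)s\le\sigma/8\le\frac18$. Lemma 3 and (4) give $S(x+\theta)\gtrsim q$. This suffices because $\sigma>\frac1{32}$.

In the other two cases $s\le\sigma\le\frac1{32}$, so $w_0\le\frac1{16}$. Put $w_{i+1}=G(w_i)$.

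*Case 2: $A\lambda\le\sigma\le\frac1{32}$.* Take $Y=\max\{\sqrt\lambda,\ 2C_1\lambda/\sigma\}$ and $N=\lfloor1/(32\sigma)\rfloor$. For $Y\le w\le\frac18$, Corollary 4 gives

$$\sigma/2\le G(w)-w\le3\sigma/2 .$$

By induction, $Y+i\sigma/2\le w_i\le\frac18$ for $0\le i\le N$. Hence

$$
\log(f^{q(N+1)})'(x+\theta)\le\sum_{i\ge0}\frac{C_1\lambda}{(Y+i\sigma/2)^2}
\le C_1\lambda\Big(\frac1{Y^2}+\frac2{\sigma Y}\Big)\le C_1+1 .
$$

By (4), $S(x+\theta)\gtrsim q(N+1)\gtrsim q/\sigma$.

*Case 3: $\sigma<A\lambda$.* Take $Y=\frac1{64}$ and $N=\lfloor1/(256A\lambda)\rfloor$. For $\frac1{128}\le w\le\frac18$, Corollary 4 gives $|G(w)-w|\le2A\lambda$. So $w_0,\dots,w_N$ all lie in this interval, and

$$\log(f^{q(N+1)})'(x+\theta)\le128^2C_1\lambda(N+1)\lesssim1 .$$

By (4), $S(x+\theta)\gtrsim q/\lambda$. ∎

### 4.3. Conclusion

On the interval of Lemma 5 we have $\sqrt k\le x\le\frac1{32}$. So $\cos^2\pi x\ge\frac12$ and $\varepsilon^2+r^2\sin^2\pi x\lesssim(Y/q)^2$ there. The factor in front of the integral in (3) is comparable to $\sqrt k$. Restricting the integral to this interval gives

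$$
\omega^2\gtrsim\sqrt k\,\Big(\frac qY\Big)^3\frac{q^2}{(\sigma+\lambda)^2}
\gtrsim\sqrt k\,\frac{q^5(\sigma+\lambda)}{\lambda^3}
=\frac{s+qk}{k^{5/2}}
\asymp\frac{|q\tau-p|}{t^{5/2}}
\ge\rho_{1/4}^2 .
$$

This proves the lower bound for $t$ below an absolute constant $t_0$. For $t_0\le t\le1$, it follows from (3) and $S\ge1$. The upper bound is the theorem of Ivrii quoted in §1.

By [I, Lemma 1.1], the completion of $(\mathbb H,\rho_{1/4})$ is $\mathbb H\cup\mathbb Q\cup\{\infty\}$ with the horoball topology. The region $t\ge1$ corresponds to the compact disc $|a|\le e^{-2\pi}$, where the Weil–Petersson metric is Riemannian. Outside this disc the two metrics are bi-Lipschitz equivalent. Hence the points added to $\mathcal B_2$ correspond exactly to $\mathbb Q/\mathbb Z$, with the horoball topology. ∎

## 5. Proof of Theorem B

Fix $\theta=p/q$ and let $k\to0$. Constants may now depend on $q$ and on the function $U$ below.

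For a continuous function $Z$ on the circle, put

$$\mathcal DZ=Z-\frac{Z\circ f}{f'} .$$

Then $\mathcal DS=1$ and $Z=\sum_{n\ge0}(\mathcal DZ)\circ f^n/(f^n)'$. So $\mathcal DZ\ge k$ implies $Z\ge kS$, and $\mathcal DZ\le k$ implies $Z\le kS$.

**Lemma 6.** *Let $U$ be smooth and $1/q$-periodic, with $U(0)=U'(0)=0$. Define the smooth function*

$$\mathcal MU=qU\csc^2(\pi qx)+\pi^{-1}U'\cot(\pi qx).$$

*If $\mathcal MU>1$ everywhere, then $kS\le U+O(k)$ as $k\to0$. If $\mathcal MU<1$ everywhere, then $kS\ge U-O(k)$.*

*Proof.* Put $y=k\cot\pi x$. By (2), $y^2/(1+y^2)\le k\beta'$. We also have $\arctan^2y\lesssim y^2/(1+y^2)$ and $|y-\arctan y|\le|y|^3/(1+y^2)$. Hence

$$
\beta^2\lesssim k\beta',\qquad
\Big|\beta+\frac k\pi\cot\pi x\Big|\le k^2\beta'|\cot\pi x|,\qquad
|\beta'-k\csc^2\pi x|=k^2\beta'\cot^2\pi x .
\tag{10}
$$

Let $R=U\csc^2\pi x+\pi^{-1}U'\cot\pi x$. This function is smooth, because $U$ has a double zero at $0$. Periodicity gives $U(f(x))=U(x+\beta(x))$. By Taylor's formula and (10),

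$$f'\,\mathcal DU=U\beta'-U'\beta+O(\beta^2)=kR+O(k\beta').$$

Put $\nu=\mathcal D1=\beta'/f'\ge0$. Since $1/f'=1-\nu$, we obtain

$$\mathcal DU=kR+O(k\nu).$$

The identity $\sum_{j=0}^{q-1}\cot\pi(x+j/q)=q\cot\pi qx$ and its derivative show that $\mathcal MU$ is the average of $R$ over the orbit of $x\mapsto x+\theta$. Therefore the smooth function

$$\psi(x)=\frac1q\sum_{j=0}^{q-1}jR(x+j\theta)$$

satisfies $\psi(x+\theta)-\psi(x)=R-\mathcal MU$. By (10), $|\beta|/f'\lesssim\sqrt{k\beta'}/(1+\beta')\le\sqrt k$. Thus

$$\mathcal D\psi=\mathcal MU-R+O(\nu+\sqrt k).$$

For any constant $K$, it follows that

$$\mathcal D(U+k\psi+kK)=k\big(\mathcal MU+K\nu+O(\nu+\sqrt k)\big),$$

with an error term independent of $K$.

If $\min\mathcal MU>1$, choose $K$ large enough to absorb the term $O(\nu)$. The right side is then at least $k$ for small $k$, so $kS\le U+k\psi+kK$. If $\max\mathcal MU<1$, argue in the same way with $-K$ large. ∎

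Now put

$$\xi=\pi\|qx\|,\qquad U_*(x)=\frac{1-\xi\cot\xi}{q}.$$

This function is Lipschitz and has a double zero at $0$. It is smooth except for corners at the points where $\xi=\pi/2$. Away from the corners, differentiation gives $\mathcal MU_*=1$.

Smooth $U_*$ in a $\delta$-neighbourhood of the corners, changing it by $O(\delta)$ and keeping its derivative bounded. Since $\cot\pi qx=O(\delta)$ there, the resulting function $U_\delta$ satisfies $\mathcal MU_\delta=1+O(\delta)$. Apply Lemma 6 to $(1\pm C\delta)U_\delta$, with $C$ large. Letting $k\to0$ and then $\delta\to0$ gives the first statement below, and one fixed $\delta$ gives the second:

$$
kS\to U_*\ \text{ uniformly},\qquad kS(x+\theta)\lesssim\sin^2\pi x+k .
$$

Thus $k^2$ times the integrand of (3) is uniformly bounded. We have $k\sim\pi t$ and $\varepsilon\sim2\sqrt{\pi t}$, so dominated convergence gives

$$
\omega^2\sim2\sqrt\pi\,t^{-3/2}J,\qquad J=\int_0^1\cot^2(\pi x)\csc^2(\pi x)\,U_*(x)^2\,dx .
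\tag{11}
$$

It remains to compute $J$. Differentiate the identity $\sum_j\csc^2\pi(x+j/q)=q^2\csc^2\pi qx$ twice, using $(\csc^2)''=6\csc^4-4\csc^2$. This yields

$$
\sum_{j=0}^{q-1}(\cot^2\csc^2)\big(\pi(x+j/q)\big)=q^4\csc^2\xi\,\Big(\cot^2\xi+\frac{1-q^{-2}}3\Big).
$$

With the substitution $u=\cot\xi$, we get

$$
J=\frac{2q}\pi\Big(I_2+\frac{1-q^{-2}}3I_0\Big),\qquad
I_j=\int_0^\infty u^j(1-u\operatorname{arccot}u)^2\,du .
$$

Now $1-u\operatorname{arccot}u=\int_0^1v^2(u^2+v^2)^{-1}dv$. Integrating first in $u$ gives

$$
I_0=\frac\pi2\int_0^1\!\!\int_0^1\frac{vw}{v+w}\,dv\,dw=\frac\pi3(1-\log2),
$$

$$
I_2=\frac\pi2\int_0^1\!\!\int_0^1\frac{v^2w^2}{v+w}\,dv\,dw=\frac\pi{10}(2\log2-1).
$$

Therefore

$$J=\frac q{45}\Big(1+8\log2-\frac{10(1-\log2)}{q^2}\Big).$$

For small $t$ we have $\ell(p/q+it)=qt$, so $\rho_{1/4}^2=qt^{-3/2}$. Theorem B now follows from (11). ∎

## 6. Proof of Theorem D

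Put $n=d-1\ge2$, so that $F=F_{r,\zeta}=z^nb_r(\bar\zeta z)$. Constants may depend on $d$.

### Finite length

In the coordinate $z=\zeta e^{2\pi ix}$, we have $f(x)=nx+\mathrm{const}+\beta(x)$, where the constant does not depend on $r$. Let a dot denote $k\,\partial_k$, and put $\gamma(x)=\sin(2\pi x)/2\pi$. From (2),

$$
\dot f=-\gamma\beta',\qquad|\gamma|\lesssim\sqrt{k/\beta'},\qquad|\beta''|\lesssim\beta'^{3/2}/\sqrt k .
$$

Since $f'=n+\beta'$, this gives $|\dot f|/f'\lesssim\sqrt k$. Since $f'\ge2$, equation (1) then gives $\|V\|_\infty\lesssim\sqrt k$.

Equation (1) also gives $V-\gamma=(V\circ f-n\gamma)/f'$. Hence

$$
-\dot\Phi=\frac{-\gamma'\beta'+\beta''(V-\gamma)}{f'}
=-\frac{\gamma'\beta'}{f'}+\frac{\beta''\,(V\circ f-n\gamma)}{f'^2}.
$$

It follows that

$$
|\dot\Phi|\lesssim\frac{\beta'}{f'}+\frac{\beta'^{3/2}+\beta'}{f'^2}
\lesssim\frac{\beta'}{f'}\le\min\Big\{1,\frac k{\|x\|^2}\Big\}.
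$$

So $\int\dot\Phi^2dx\lesssim\sqrt k$. Also $\chi\ge\log2$. By Lemma 1, the length of the path is at most a constant times $\int_0^1k^{1/4}\,dk/k$, which is finite.

### Landing

Let $P_c(z)=z^n(z+c)$, and let $\mathcal H$ be the hyperbolic component of this family that contains $c=0$. It consists of the parameters whose free critical point lies in the immediate basin of $0$. By a theorem of Roesch [R, Theorem 2], due to Faught for cubics, $\mathcal H$ is a Jordan domain.

The Bers image of our path lifts to a path $c_\zeta(r)$ in $\mathcal H\setminus\{0\}$. Conversely, each $c\in\mathcal H\setminus\{0\}$ corresponds to some $F_{r,\zeta}$. The pair $(r,\zeta^{n-1})$ is determined by $c$ and depends continuously on it.

The disc $|z|<r$ is forward invariant under $F$, and $\operatorname{Re}b_r(\bar\zeta z)>0$ on it. Using principal roots, define on this disc

$$\varphi(z)=z\prod_{j\ge0}b_r\big(\bar\zeta F^j(z)\big)^{1/n^{j+1}} .$$

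Then $\varphi\circ F=\varphi^n$, so $\varphi$ is a Böttcher coordinate near $0$. The free critical point of $F$ in $\mathbb D$ is $\zeta w$, where $w\in(0,r)$ solves

$$
n(r-w)(1-rw)=w(1-r^2).
\tag{12}
$$

Put $\Psi(c)=\varphi(\zeta w)^{n-1}$. This is a well-defined continuous function on $\mathcal H\setminus\{0\}$, and $0<|\Psi|<1$. Locally in $c$ and for large $j$, the function $\Psi^{n^j}$ is the $(n-1)$-th power of the Böttcher coordinate of $P_c$ at the $j$-th image of the free critical point. So $\Psi^{n^j}$ is holomorphic, and hence so is $\Psi$. Being bounded, $\Psi$ extends holomorphically to $\mathcal H$.

Equation (12) gives $n(r-w)^2\le1-r^2$ and $2n(1-w)^2\ge w(1-r^2)$. So as $r\to1$, we have $w\to1$ and $(1-r)/(1-w)\to0$. The critical orbit stays in $|z|\le w$, where

$$|b_r(\bar\zeta z)-1|\le\frac{2(1-r)}{1-w}.$$

Therefore

$$\Psi(c_\zeta(r))\to\zeta^{n-1}\qquad\text{as }r\to1 .$$

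In particular $\Psi$ is nonconstant and $c_\zeta(r)$ tends to $\partial\mathcal H$.

By Carathéodory's theorem, a Riemann map identifies $\overline{\mathcal H}$ with $\overline{\mathbb D}$. We use two classical facts about a nonconstant bounded holomorphic function on the disc.

* By Koebe's lemma, it cannot tend to a limit along a curve that approaches the circle and accumulates on a nondegenerate arc. So $c_\zeta$ lands at a point.
* By Lindelöf's theorem, it cannot have different limits along two curves that land at the same point. So the landing point determines $\zeta^{n-1}$.

Thus the map from $\zeta$ to the landing point is finite-to-one.

### Counting geometrically finite parameters

For $c\in\partial\mathcal H$, the free critical point is not attracted to any attracting cycle. If $P_c$ is geometrically finite, it must then have a parabolic cycle or a preperiodic free critical point. These possibilities are described by countably many polynomial equations in $c$. None of them holds identically, because the free critical point escapes for large $c$.

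So $\partial\mathcal H$ contains only countably many geometrically finite parameters, and only countably many of the paths land at them. ∎
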